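\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\uE}{\overline{\mathbb E}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[Unipotent multiple recurrence and convergence]{Multiple recurrence and convergence for unipotent elements of arbitrary Lie groups}
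\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the nilpotent Szemer\'edi theorem of Leibman and the nilpotent convergence theorem of Walsh to unipotent elements of any connected Lie group, in any probability-preserving action of that group. The elements may generate a free group. In continuous time we also obtain a Ratner-type invariance theorem for the limiting joinings.
\end{abstract}
\maketitle

\section{Introduction}

Furstenberg's multiple recurrence theorem \cite{Fur77} was extended to polynomial iterates of commuting transformations by Bergelson and Leibman \cite{BL96}, and to transformations that generate a nilpotent group by Leibman \cite{Lei98}. Zorin-Kranich \cite{ZK14} showed that the return times in the nilpotent theorem form an IP* set. Walsh \cite{Wal12} proved that the corresponding averages converge in norm.

For actions of discrete groups there is little room beyond this, since recurrence and convergence both fail in finitely generated solvable groups of exponential growth \cite{BL04}. Nilpotent groups are therefore regarded as the outer limit of the theory, see for instance \cite{KKS26}. Positive results for unrelated transformations, such as \cite{FH21}, require entropy assumptions and special iterates.

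Homogeneous dynamics suggests a different boundary. The theorems of Ratner \cite{Rat91} and Shah \cite{Sha94} ask that the individual flows be unipotent and impose no condition on the group that they generate. Those theorems concern homogeneous spaces. For general actions two extreme cases are understood. Semisimple groups are covered by the multiple mixing theorem of Mozes \cite{Moz92}, and nilpotent groups by the results above together with Austin's equidistribution theorem \cite{Aus13}. Neither method applies to a group such as $\mathrm{SL}_2(\R)\ltimes\R^2$. Its ergodic actions need not be mixing, and van der Corput differencing does not terminate in it.

We show that unipotence suffices in every Lie group and every action. Throughout, probability spaces are standard, functions are real-valued, and $gf(x)=f(xg)$. An action of a Lie group is \emph{continuous} if it is strongly continuous on $L^2$, as every jointly measurable action is.

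\begin{theorem}\label{thm:intro}
Let a connected Lie group act continuously by measure-preserving transformations on a probability space $(X,\mu)$. Let $Z_1,\dots,Z_d$ be $\operatorname{ad}$-nilpotent elements of its Lie algebra, let $p_{i,j}$ be real polynomials, and put
\[
g_j(n)=\exp(p_{1,j}(n)Z_1)\cdots\exp(p_{d,j}(n)Z_d),\qquad j=0,\dots,k.
\]
\begin{enumerate}
\item For all $f_j\in L^\infty(X)$ the averages $\frac1{|I|}\sum_{n\in I}\prod_j g_j(n)f_j$ converge in $L^2(X)$ as the length of the interval $I\subset\Z$ tends to infinity.
\item If all $p_{i,j}(0)=0$ and $\mu(A)>0$, then
\[
\lim_{|I|\to\infty}\frac1{|I|}\sum_{n\in I}\mu\Big(\bigcap_{j}Ag_j(n)^{-1}\Big)>0.
\]
\end{enumerate}
\end{theorem}

Our main result, Theorem~\ref{thm:main}, requires a continuous action only of the normal subgroup generated by a Levi factor. In this form it includes the one-variable theorems of Leibman and Walsh for discrete nilpotent groups, which we use and do not reprove. It is deduced from Theorem~\ref{thm:mixing}, which expresses every multiple correlation sequence through nilpotent ones, up to an error that tends to zero in density. Theorem~\ref{thm:joining} extends Austin's theorem on off-diagonal self-joinings to the setting of Theorem~\ref{thm:intro}.

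Neither hypothesis of Theorem~\ref{thm:intro} can be dropped. The unipotent matrices $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ generate a free group, so an action of the discrete group alone gives neither conclusion \cite{BL04}. As for unipotence, take $a$ and $u\ne1$ in $\mathrm{SL}_2(\R)$ with $a^{-n}ua^n\to1$, and put $b=uau^{-1}$. Then $\int a^n1_A\cdot b^n1_A\to\int 1_A\cdot u^{-1}1_A$, which can vanish.

In one respect we obtain less than is known for nilpotent groups. We treat ordinary polynomials in one variable, and we show that the return times meet every central set (Corollary~\ref{cor:central}), not every IP set. We make no progress on removing the finite generation hypothesis from \cite{ZK14}.

The proof begins, as in \cite{Moz92}, with a unipotent flow that moves the semisimple components of some of the $g_j(n)$ by a bounded amount and the others by a negligible amount. The same flow may move the components in the radical very far. We remove the affected terms by PET induction in the radical. What remains is an average over a short range, whose limit can be computed because Walsh's theorem allows us to exchange the short and the long range.

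\tableofcontents

\section{Polynomial curves in Lie groups}

\subsection{Groups of unipotent type}

\begin{definition}
A connected and simply connected Lie group $G$ is \emph{of unipotent type} if $G=S\ltimes U$, where $U$ is nilpotent, $S=S_1\times\dots\times S_r$ with $r\ge0$, and every Lie algebra $\fs_i$ is simple and non-compact.
\end{definition}

We regard the decomposition as fixed and write $s^i$ for the $S_i$-component of $s\in S$. Let $V\le U$ be the connected subgroup whose Lie algebra $\fv$ is the ideal of $\fg$ generated by $[\fs,\fu]$. The \emph{core} of $G$ is the normal subgroup $N=S\ltimes V$. We have
\begin{equation}\label{eq:modV}
G/V=S\times(U/V).
\end{equation}

An element of $\fs$ is called nilpotent if it is $\operatorname{ad}$-nilpotent on $\fs$. We use the following standard facts. A nilpotent element acts nilpotently in every finite-dimensional representation and is conjugate to all its positive multiples. The nilpotent elements span $\fs_i$, and their exponentials generate $S_i$. Each of them is conjugate into the nilpotent part $\fa_i$ of an Iwasawa decomposition of $\fs_i$. If a subalgebra $\fa\subset\fs$ consists of nilpotent elements, then $\exp(\fa)\ltimes U$ is a simply connected nilpotent group, by Engel's theorem.

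A map into a simply connected nilpotent Lie group is \emph{polynomial} if its logarithm is.

\begin{definition}
A \emph{polynomial curve} in $G$ is a map $g(t)=s(t)u(t)$, $t\in\R$, where $u\colon\R\to U$ is polynomial and $s$ is a finite product of maps $\exp(p(t)Y)$ with $p\in\R[t]$ and $Y$ a nilpotent element of some $\fs_i$.
\end{definition}

The matrix entries of $\Ad s(t)$ on $\fg$ are polynomials. Hence the polynomial curves form a group, which contains the constants and is closed under shifts of $t$. Since $S$ has discrete center, $s$ is constant if $\Ad s$ is constant on $\fs$.

\begin{lemma}\label{lem:type}
Suppose that $\fg$ is generated by $\operatorname{ad}$-nilpotent elements $Z_1,\dots,Z_d$. Then the simply connected group $G$ with Lie algebra $\fg$ is of unipotent type, and $\exp(p(t)Z_i)$ is a polynomial curve for every $p\in\R[t]$.
\end{lemma}
\begin{proof}
Let $\fg=\fs\ltimes\fu$ be a Levi decomposition. The radical $\fu$ acts by scalars on each irreducible subquotient of the complexified adjoint module. The trace on such a subquotient vanishes on the generators and on commutators, hence on $\fg$. So the scalars are zero, and $\fu$ is nilpotent. The $\fs$-component $Y_i$ of $Z_i$ is nilpotent. These components generate $\fs$ and vanish in any compact factor, so there is no compact factor. Finally, $Z_i$ lies in the nilpotent algebra $\R Y_i+\fu$, and the Baker--Campbell--Hausdorff formula shows that $\exp(-tY_i)\exp(tZ_i)$ is a polynomial map into $U$.
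\end{proof}

\begin{lemma}\label{lem:shift}
Let $s,\tilde s$ be polynomial curves in $S_i$ with $s(0)=\tilde s(0)=1$. If $t\mapsto s(t)^{-1}\tilde s(t+h)$ is constant for infinitely many $h$, then $s(t)=\tilde s(t)=\exp(tY)$ with $Y$ nilpotent, possibly zero.
\end{lemma}
\begin{proof}
The matrix $\Ad(s(t)^{-1}\tilde s(t+h))$ is polynomial in $(t,h)$, so it is independent of $t$ for every real $h$. Thus $\tilde s(t+h)=s(t)\tilde s(h)$. It follows that $s=\tilde s$ is a one-parameter subgroup. Its generator is nilpotent because $\Ad s$ is polynomial.
\end{proof}

\begin{definition}
A \emph{system} for $G$ consists of a subgroup $\Gamma$ with $N\le\Gamma\le G$ and a measure-preserving action of $\Gamma$ on a probability space $(X,\mu)$ whose restriction to $N$ is continuous. A \emph{$\Gamma$-curve} is a polynomial curve with $g(\Z)\subset\Gamma$.
\end{definition}

If $r=0$, then a system is an arbitrary action of an arbitrary subgroup of $U$. Every action of a finitely generated nilpotent group lifts to one of these.

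\subsection{Laurent coefficients}

For a simply connected nilpotent group $L$ with Lie algebra $\mathfrak l$ and an algebra $R$ of real functions, we write $L(R)$ for the group of maps $\exp(\mathfrak l\otimes R)$.

Let $R=\R[n,n^{-1},x]$, where $x$ is a tuple of variables. A map $(n,x)\mapsto su\in G$, defined for $n\neq0$, is \emph{Laurent} if $u\in U(R)$ and $s$ is an $S$-valued map such that $(\Ad s)^{\pm1}$ have entries in $R$. The Laurent maps form a group.

\begin{lemma}\label{lem:split}
Every Laurent map $w$ with values in $V$ lies in $V(R)$. It factors as $w=w^+w^-$, where $w^+\in V(\R[n,x])$ and $w^-(n,x)\to1$ in $V$ as $|n|\to\infty$, for each $x$.
\end{lemma}
\begin{proof}
The first assertion is immediate. The algebra $R$ is the sum of the subalgebras $R_+=\R[n,x]$ and $R_-=n^{-1}\R[n^{-1},x]$. We show $V(R)=V(R_+)V(R_-)$ by induction on the nilpotency class. The induction hypothesis for the quotient by the center gives $w=w_+w_-z$ with $w_\pm\in V(R_\pm)$ and $z$ central. Splitting $\log z$ we get $z=z_+z_-$, and then $w=(w_+z_+)(w_-z_-)$.
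\end{proof}

\section{Nilpotent averages}

From now on we fix a group $G$ of unipotent type and a system for it.

\subsection{Means}

We write $\E_{x\in B}$ for the average over $B$ and $\E_{t\le T}$ for the average over the real interval $[0,T]$. The \emph{mean} $\E_xq(x)$ of a bounded measurable function on $\Z^a\times\R^b$ is the limit of its averages over boxes whose side lengths tend to infinity, uniformly in the position of the box. A sequence is \emph{null} if its absolute value has mean zero. We write $\approx$ for equality up to a null sequence in $n$.

\begin{theorem}[Walsh \cite{Wal12}, in the uniform version \cite{ZK16}]\label{thm:walsh}
Let $\fa\subset\fs$ be a subalgebra of nilpotent elements. Let $\gamma_j\colon\Z^a\times\R^b\to\exp(\fa)\ltimes U$ be finitely many polynomial maps with values in $\Gamma$ that are independent of the real variables modulo $N$. Then the mean of $\prod_j\gamma_jf_j$ exists in $L^2(X)$ for all $f_j\in L^\infty(X)$.
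\end{theorem}

We quote this for $b=0$. The general case follows by splitting each real variable into its integer and fractional part and using dominated convergence.

Let $q$ be a finite linear combination of functions $\int\prod_j\gamma_jf_j$ of this kind. Two observations will be used repeatedly. First, \emph{the mean of $q$ equals each of its iterated means}. Indeed, for a fixed box $B$ we have $\E_{x\in B}\E_yq=\lim_{B'}\E_{B\times B'}q$, which is close to the mean of $q$ if $B$ is large. Second, if $a=0$ and $\E_tq(tx)=0$ for almost every $x$, then the mean of $q$ is zero. This follows from
\begin{equation}\label{eq:rays}
\E_{x\in[0,1]^b}\E_{t\le T}\,q(tx)=\E_{t\le T}\E_{x\in[0,t]^b}\,q(x).
\end{equation}

\begin{theorem}[Austin {\cite[Theorem 1.1]{Aus13}}]\label{thm:austin}
Let a connected and simply connected nilpotent Lie group $L$ act continuously on probability spaces $X_0,\dots,X_k$, and let $\lambda_0$ be a joining of these actions. Let $\phi_j\colon\R\to L$ be polynomial, with $\phi_j(0)=1$ and $\phi_0\equiv1$. Then
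\[
\lambda(f_0\otimes\dots\otimes f_k)=\lim_{T\to\infty}\E_{t\le T}\,\lambda_0\big(\phi_0(t)f_0\otimes\dots\otimes\phi_k(t)f_k\big)
\]
defines a coupling that is invariant under the diagonal action of $L$ and under $(\phi_0(t),\dots,\phi_k(t))$ for every $t$.
\end{theorem}

\subsection{PET induction}

The next lemma uses the PET induction of Bergelson \cite{Ber87} in the nilpotent form of Leibman \cite{Lei98}. It removes all polynomial terms from an average while carrying along one arbitrary term.

\begin{lemma}\label{lem:pet}
Let $L$ be a connected and simply connected nilpotent Lie group, let $R$ be a unital algebra of real functions of a parameter, and let $v_1,\dots,v_k\in L(R[t])$ equal $1$ at $t=0$. There are $q\ge0$, a constant $C$, and maps $b_\omega\in L(R[t,h_1,\dots,h_q])$ for $\omega\in\{0,1\}^q$, equal to $1$ at $(t,h)=0$, with the following property. For every continuous action of $L$, every value of the parameter, all functions $|\phi_j|\le1$, every $L^2$-continuous family of functions $|\Theta(t)|\le1$, and $0<H\le T$,
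\begin{multline}\label{eq:pet}
\Big|\E_{t\le T}\int\Theta(t)\prod_jv_j(t)\phi_j\Big|^{2^q}\\
\le C\,\E_{h\in[0,H]^q}\E_{t\le T}\Big|\int\prod_\omega b_\omega(t,h)\Theta(t+\omega\cdot h)\Big|+C\frac HT.
\end{multline}
If $\pi\colon L\to\R$ is a continuous homomorphism and $\pi(v_j(t))=\ell_jt$ with real constants $\ell_j\ne0$, then the $\pi\circ b_\omega$ are pairwise distinct linear forms in $(t,h)$.
\end{lemma}
\begin{proof}
Let $(L_i)$ be the lower central series. For $v\ne1$ with $v(0)=1$, let $i$ be maximal with $v\in L_i(R[t])$, and let $e\ge1$ be the degree of $v$ in $t$ modulo $L_{i+1}$. Call $(i,e)$ the \emph{type} of $v$. A type is lower if it has larger $i$, or the same $i$ and smaller $e$. The identity gets a type lower than all others. Two maps are \emph{equivalent} if they have the same type and the same leading coefficient modulo $L_{i+1}$. The \emph{weight} of a family is the multiset of types of its equivalence classes. Weights are well-ordered by comparing the highest types first.

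Merging terms, we may assume that the $v_j$ are distinct. For the empty family take $q=0$. Otherwise let $v_1$ have lowest type and put $\tilde v_j=v_1^{-1}v_j$. Apply $v_1(t)^{-1}$ to the integrand, remove $\phi_1$ by the Cauchy--Schwarz inequality, and use the van der Corput inequality
\[
\|\E_{t\le T}F(t)\|^2\le2\,\E_{h\le H}\big|\E_{t\le T}\langle F(t),F(t+h)\rangle\big|+O(H/T),\qquad\|F(t)\|\le1.
\]
The inner average has the original form, over the algebra $R[h]$. The term $\Theta(t)$ is replaced by
\[
v_1(t)^{-1}\Theta(t)\cdot v_1(t+h)^{-1}\Theta(t+h),
\]
and the family is replaced by the maps $\tilde v_j(t)$ and $\tilde v_j(t+h)\tilde v_j(h)^{-1}$, $j\ge2$, acting on $\phi_j$ and $\tilde v_j(h)\phi_j$.

These two maps are equivalent. Multiplication by $v_1^{-1}$ preserves the types of, and the equivalences among, the maps not equivalent to $v_1$. It lowers the type of the remaining ones. So the weight decreases, and the process ends after some number $q$ of steps. Jensen's inequality gives \eqref{eq:pet}.

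For the last assertion we claim that after $i$ steps
\[
\pi(b_\omega)=\kappa_it+\sum_{l\le i}\omega_l\kappa_lh_l,\qquad\omega\in\{0,1\}^i,
\]
with $\kappa_0=0$ and $\kappa_1,\dots,\kappa_i\neq0$, while each member $v$ of the current family has $\pi(v)=\ell t$ with a real constant $\ell\ne\kappa_i$. This holds for $i=0$. The next step subtracts one such $\ell$ from all slopes, so $\kappa_{i+1}=\kappa_i-\ell\ne0$ and the claim persists.
\end{proof}

\subsection{The Mautner phenomenon}

\begin{lemma}\label{lem:mautner}
Let $M$ be a connected Lie group, $\fs'$ a simple ideal of a Levi subalgebra of $\fm$, and $Z\in\fm$ an $\operatorname{ad}$-nilpotent element with non-zero component in $\fs'$. In a continuous unitary representation of $M$, a vector fixed by $\exp(\R Z)$ is fixed by the normal subgroup generated by $\exp\fs'$.
\end{lemma}
\begin{proof}
By Moore's theorem \cite[Theorem 1.1]{Moo80}, the vector is fixed by $\exp\fh$, where $\fh$ is the smallest ideal such that $\Ad\exp(\R Z)$ is relatively compact on $\fm/\fh$. A relatively compact unipotent group is trivial, so $\fh\supset[Z,\fm]$. Therefore $\fs'\subset\fh+\operatorname{rad}\fm$. The image of $\fs'$ in $\fm/\fh$ is then solvable, hence zero.
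\end{proof}

Let $P_i$ be the conditional expectation onto the $S_i$-invariant functions. By Lemma~\ref{lem:mautner} and the mean ergodic theorem,
\begin{equation}\label{eq:P}
P_iF=\E_{\xi\in\R}\,e^{\xi Y}F\qquad\text{for every nilpotent }Y\in\fs_i\setminus\{0\}.
\end{equation}

For the rest of this section fix a nilpotent $Y\in\fs_1\setminus\{0\}$. Let $W=\exp(\R Y)\ltimes V$, and define $\pi\colon W\to\R$ by $\pi(e^{\xi Y}v)=\xi$.

\begin{lemma}\label{lem:distinct}
Let $b_0,\dots,b_k\colon\R\to W$ be polynomial with $b_j(0)=1$ and $\pi(b_j(t))=\ell_jt$, where the $\ell_j$ are pairwise distinct. If $f_0,\dots,f_k\in L^\infty(X)$ and $P_1f_0=0$, then $\E_t\int\prod_jb_j(t)f_j=0$.
\end{lemma}
\begin{proof}
Multiplying by $b_0^{-1}$ we may assume $b_0\equiv1$. Let $\lambda$ be the coupling given by Theorem~\ref{thm:austin} for the diagonal joining. The Lie algebra of its stabilizer in $W^{k+1}$ contains the diagonal, and also an element $(Z_j)$ with $d\pi(Z_j)=\ell_j$.

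We show by induction on $|I|$ that the marginal $\lambda_I$ on a set $I$ of coordinates is $S_1^I$-invariant. This is clear if $|I|=1$. Otherwise choose $i\in I$, and put $I'=I\setminus\{i\}$ and $Z=(Z_j-Z_i)_{j\in I'}$. The measure $\lambda_I$ is preserved by the flow that fixes coordinate $i$ and acts by $\exp(tZ)$ on the others. So the conditional expectation onto $X^{I'}$ of any function of coordinate $i$ is fixed by $\exp(\R Z)$.

By the induction hypothesis, $\lambda_{I'}$ is preserved by the connected Lie subgroup $M\le(S_1V)^{I'}$ whose Lie algebra is generated by $\fs_1^{I'}$ and $Z$. Its representation on $L^2(\lambda_{I'})$ is continuous, as one sees on tensor products of bounded functions. The algebra $\fs_1^{I'}$ is a Levi subalgebra of $\fm$, and $Z$ is $\operatorname{ad}$-nilpotent with non-zero component in each simple factor. By Lemma~\ref{lem:mautner}, the above conditional expectations are $S_1^{I'}$-invariant. Hence so is $\lambda_I$. Since $i$ was arbitrary, the induction is complete.

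In particular, replacing $f_0$ by $P_1f_0$ does not change $\lambda(f_0\otimes\dots\otimes f_k)$.
\end{proof}

\begin{proposition}\label{prop:dual}
Let $\gamma_1,\dots,\gamma_k\colon\R^b\to W$ be polynomial, and suppose that each $\pi\circ\gamma_j$ is a non-zero linear form. If $K,f_1,\dots,f_k\in L^\infty(X)$ and $P_1K=0$, then
\[
\E_x\int K\prod_j\gamma_j(x)f_j=0.
\]
\end{proposition}
\begin{proof}
Absorbing $\gamma_j(0)\in V$ into $f_j$, we may assume $\gamma_j(0)=1$. By \eqref{eq:rays} we may assume $b=1$. Normalize the functions and apply Lemma~\ref{lem:pet} in $W$ with $\Theta(t)=K$. It then suffices to show that
\[
\Big(\int\prod_\omega b_\omega(t,h)K\Big)^2=\int_{X\times X}\prod_\omega b_\omega(t,h)(K\otimes K)
\]
has mean zero.

The group $S_1$ has no non-trivial finite-dimensional unitary representation. Hence $K\otimes K$ is orthogonal to the $S_1$-invariant functions on $X\times X$. The linear forms $\pi\circ b_\omega$ are distinct, so they have distinct slopes on almost every ray. The claim follows from Lemma~\ref{lem:distinct} for $X\times X$, together with \eqref{eq:rays}.
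\end{proof}

\section{Multiple mixing}

\subsection{The limit form}

Let $J$ be a finite set and let $\cP=(\cP_1,\dots,\cP_r)$ be a tuple of partitions of $J$. Write $c_i(j)$ for the block of $\cP_i$ containing $j$. Choose non-zero nilpotent elements $E_i\in\fs_i$, take a real variable $\tau_{i,c}$ for each $c\in\cP_i$, and define
\[
\sigma_j(\tau)=\exp\Big(\sum_i\tau_{i,c_i(j)}E_i\Big),\qquad
\Lambda_\cP\big((F_j)_j\big)=\E_\tau\int\prod_j\sigma_j(\tau)F_j.
\]
The mean exists by Theorem~\ref{thm:walsh}. Let a prime indicate omission of everything that belongs to $S_1$. Averaging first over the $\tau_{1,c}$ and using \eqref{eq:P}, we obtain
\begin{equation}\label{eq:Lambda}
\Lambda_\cP\big((F_j)_j\big)=\E_{\tau'}\int\prod_{c\in\cP_1}P_1\Big(\prod_{j\in c}\sigma_j'(\tau')F_j\Big).
\end{equation}
There is a similar formula for each $i$. Thus $\Lambda_\cP$ does not depend on the choice of the $E_i$. It is also \emph{blockwise invariant}: its value does not change if an element of $S_i$ is applied to all $F_j$ with $j$ in one block of $\cP_i$.

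\begin{theorem}\label{thm:mixing}
Let $g_j=s_ju_j$, $j\in J$, be $\Gamma$-curves. Let $j$ and $l$ lie in the same block of $\cP_i$ if and only if $(s_j^i)^{-1}s_l^i$ is constant. Then for all $f_j\in L^\infty(X)$
\begin{equation}\label{eq:mixing}
\int\prod_jg_j(n)f_j\approx\Lambda_\cP\big((s_j(0)u_j(n)f_j)_j\big).
\end{equation}
\end{theorem}

The proof occupies the rest of this section. We induct on $r$, for all groups and systems, and for fixed $r$ on the number $m$ of blocks of $\cP_1$. The case $r=0$ is trivial.

Replacing $s_j$, $u_j$, $f_j$ by $s_js_j(0)^{-1}$, $s_j(0)u_js_j(0)^{-1}$, $s_j(0)f_j$, we may assume $s_j(0)=1$. We also assume $|f_j|\le1$. Then the $s_j^1$ with $j$ in a block $c\in\cP_1$ all equal one curve $s_c$. Put
\[
\Phi_c(n)=\prod_{j\in c}s_j'(n)u_j(n)f_j,\qquad
\Psi_c(n,\tau')=\prod_{j\in c}\sigma_j'(\tau')u_j(n)f_j.
\]
We have to prove
\begin{equation}\label{eq:goal}
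\int\prod_{c\in\cP_1}s_c(n)\Phi_c(n)\approx\E_{\tau'}\int\prod_{c\in\cP_1}P_1\Psi_c(n,\tau').
\end{equation}
If $m=1$, then $s_c$ and $P_1$ can be omitted, and this is the induction hypothesis for $S'\ltimes U$. So let $m\ge2$.

Fix a sequence of intervals in $\Z$ whose lengths tend to infinity, and let $\uE_n$ be the upper limit of the averages over them. It suffices to prove nullity along this sequence. By Fatou's lemma, $\uE_n\E_{x\in B}\le\E_{x\in B}\uE_n$ for bounded functions and a fixed box $B$.

\subsection{Invariance of one block}

Fix $c_0\in\cP_1$. Since the nilpotent elements span $\fs_1$, there is a nilpotent $Y_*\in\fs_1$ for which the polynomials $\Ad(s_c(n)^{-1}s_{c_0}(n))Y_*$, $c\in\cP_1$, have maximal degree $D\ge1$. Define the nilpotent elements
\[
Y(n)=n^{-D}\Ad(s_{c_0}(n))Y_*,\qquad
Y_c(n)=\Ad(s_c(n)^{-1})Y(n),\qquad
Y_c=\lim_{|n|\to\infty}Y_c(n).
\]
For $j\in c$ we also write $Y_j(n)$ and $Y_j$. Call $c$ \emph{fast} if $Y_c\ne0$. The block $c_0$ is not fast, but some block $c_1$ is. We abbreviate $\Phi=\Phi_{c_1}$ and $\Psi=\Psi_{c_1}$.

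\begin{lemma}\label{lem:block}
For each $a\in S_1$, replacing $\Phi(n)$ by $a\Phi(n)$ changes the left-hand side of \eqref{eq:goal} by a null sequence.
\end{lemma}
\begin{proof}
Let $J_1$ be the union of the fast blocks, and put
\[
\Theta_n=\tfrac12s_{c_1}(n)\big(\Phi(n)-a\Phi(n)\big)\cdot\prod_{j\in J_1\setminus c_1}g_j(n)f_j,\qquad
\Delta(n)=\int\Theta_n\prod_{j\notin J_1}g_j(n)f_j.
\]
We must show that $\Delta$ is null.

\emph{Removing the blocks that are not fast.}
For $j\notin J_1$ let
\[
v_j(n,t)=e^{tY(n)}g_j(n)e^{-tY_j(n)}g_j(n)^{-1}.
\]
This Laurent map equals $1$ at $t=0$ and takes values in $V$ by \eqref{eq:modV}. Moreover, $e^{tY_j(n)}f_j\to f_j$ in $L^2$ as $|n|\to\infty$, uniformly for bounded $t$. Applying $e^{tY(n)}$ to the integrand, we get for each fixed $T$
\[
\Delta(n)=\E_{t\le T}\int e^{tY(n)}\Theta_n\cdot\prod_{j\notin J_1}v_j(n,t)g_j(n)f_j+o(1).
\]
Use Lemma~\ref{lem:pet} in $V$ with $R=\R[n,n^{-1}]$ and $T=H^2$. Then apply $(b_0e^{tY(n)})^{-1}$ to the resulting integrand. This gives
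\begin{equation}\label{eq:Delta}
\uE_n|\Delta(n)|^{2^q}\le C\,\E_{h\in[0,H]^q}\E_{t\le H^2}\,\uE_n|B(n,t,h)|+\frac CH,
\end{equation}
where
\[
B(n,t,h)=\int\Theta_n\prod_{\omega\ne0}\tilde b_\omega(n,t,h)e^{(\omega\cdot h)Y(n)}\Theta_n
\]
and the $\tilde b_\omega=e^{-tY(n)}b_0^{-1}b_\omega e^{tY(n)}$ are Laurent maps with values in $V$.

\emph{Returning to polynomial curves.}
Expand the difference in each copy of $\Theta_n$. The factors at a vertex $\omega\ne0$ are then
\begin{equation}\label{eq:factor}
\tilde b_\omega e^{\eta Y(n)}s_j(n)a^\epsilon u_j(n)f_j,\qquad\eta=\omega\cdot h,\quad j\in J_1,
\end{equation}
where $\epsilon\in\{0,1\}$ is common to all $j\in c_1$ and is zero for $j\notin c_1$. Put $\theta=a^{-\epsilon}e^{-\eta Y_j}e^{\eta Y_j(n)}a^\epsilon$, and define a Laurent map $w$ by
\[
\tilde b_\omega e^{\eta Y(n)}s_j(n)a^\epsilon u_j(n)=s_j(n)e^{\eta Y_j}a^\epsilon u_j(n)\,w\,\theta.
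\]
It takes values in $V$ by \eqref{eq:modV}. Write $w=w^+w^-$ as in Lemma~\ref{lem:split}. For fixed $(t,h)$ we have $w^-\theta\to1$ in $N$. Hence \eqref{eq:factor} differs by $o(1)$ in $L^2$ from
\begin{equation}\label{eq:truncated}
s_j(n)e^{\eta Y_j}a^\epsilon\cdot u_j(n)w^+_{\omega,j,\epsilon}(n,t,h)f_j.
\end{equation}
Here $w^+$ is polynomial in all its variables. We leave the factors at $\omega=0$ as they are.

For fixed $(t,h)$ we now have correlations of $\Gamma$-curves indexed by $\{0,1\}^q\times J_1$. Their partitions are pulled back from $\cP$, and the first one has fewer than $m$ blocks. Apply the induction hypothesis to each term and sum the expansion again. By \eqref{eq:Lambda},
\[
B(n,t,h)\approx\E_{\tau'}\int P_1(KF)\cdot\tilde F.
\]
Here $|\tilde F|\le1$ is the contribution of the fast blocks other than $c_1$, and
\begin{align*}
K&=\tfrac12\big(\Psi(n,\tau')-a\Psi(n,\tau')\big),\\
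F&=\prod_{\omega\ne0}\ \frac12\sum_{\epsilon=0,1}(-1)^\epsilon\prod_{j\in c_1}\sigma_j'(\tau')e^{(\omega\cdot h)Y_{c_1}}a^\epsilon u_j(n)w^+_{\omega,j,\epsilon}(n,t,h)f_j.
\end{align*}
By the Cauchy--Schwarz inequality and \eqref{eq:P},
\begin{equation}\label{eq:Q}
\uE_n|B(n,t,h)|^2\le\E_n\E_{\tau'}\E_\xi\,Q,\qquad Q=\int KF\cdot e^{\xi Y_{c_1}}(KF).
\end{equation}

\emph{Exchanging the means.}
Conjugating by $a^\epsilon$ and absorbing it into $f_j$, we see that $Q$ is covered by Theorem~\ref{thm:walsh} with $\fa=\R Y_{c_1}+\sum_{i\ge2}\R E_i$, jointly in $(n,\tau',t,h,\xi)$. We compute its mean by averaging over $(h,\xi)$ first.

Fix $(n,\tau',t)$. Then $K$ is a fixed function with $P_1K=0$. The function $F\cdot e^{\xi Y_{c_1}}(KF)$ is a linear combination of products of terms
\[
e^{\ell(h,\xi)Y_{c_1}}\,(\kappa w^+\kappa^{-1})\,\kappa f_j,\qquad\kappa=\sigma'_j(\tau')a^\epsilon u_j(n)\in\Gamma,
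\]
with $w^+=1$ in the terms that come from $K$. The element $\kappa$ is fixed, the map $\kappa w^+\kappa^{-1}$ is polynomial with values in $V$, and $\ell$ is one of the non-zero forms $\xi$, $\omega\cdot h$, $\xi+\omega\cdot h$. Proposition~\ref{prop:dual} gives $\E_{h,\xi}Q=0$.

So $Q$ has mean zero, and therefore the right-hand side of the inequality in \eqref{eq:Q} has mean zero in $(t,h)$. It remains to let $H\to\infty$ in \eqref{eq:Delta}.
\end{proof}

\subsection{Merging two blocks}

Lemma~\ref{lem:block} lets us average $\Phi(n)$ over a bounded part of $S_1$. The next lemma shows that such an average is almost invariant even under polynomially large elements. Put
\[
A_T=\E_{\xi\le T}\,e^{\xi E_1},\qquad
\delta_T^2=\E_n\E_{\tau'}\|A_T\Psi-P_1\Psi\|_2^2=\E_n\E_{\tau'}\big(\|A_T\Psi\|_2^2-\|P_1\Psi\|_2^2\big).
\]
The iterated means of $\langle e^{\xi E_1}\Psi,e^{\zeta E_1}\Psi\rangle$ agree, so $\delta_T\to0$ as $T\to\infty$.

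\begin{lemma}\label{lem:large}
For every polynomial curve $z$ in $S_1$ we have
\[
\uE_n\|z(n)A_T\Phi(n)-A_T\Phi(n)\|_2=O_z(\delta_T).
\]
\end{lemma}
\begin{proof}
By the triangle inequality it suffices to treat $z(n)=\exp(p(n)Z)$ with $Z\in\fs_1$ nilpotent. The square of the norm is an integral linear combination of the correlations
\[
\big\langle z(n)^\epsilon e^{\xi E_1}\Phi(n),e^{\zeta E_1}\Phi(n)\big\rangle,\qquad\epsilon\in\{0,1\},\quad\xi,\zeta\in[0,T].
\]
Their factors have the form
\[
s_j'(n)\cdot z(n)^\epsilon\big(e^{\xi E_1}u_j(n)e^{-\xi E_1}\big)\cdot e^{\xi E_1}f_j.
\]
These involve only polynomial curves in $S'\ltimes(\exp(\R Z)U)$. This group is of unipotent type, has $r-1$ simple factors, and its core lies in $N$. By the induction hypothesis on $r$,
\[
\|z(n)A_T\Phi-A_T\Phi\|_2^2\approx\E_{\tau'}\|z(n)A_T\Psi-A_T\Psi\|_2^2\le4\,\E_{\tau'}\|A_T\Psi-P_1\Psi\|_2^2.\qedhere
\]
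\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:mixing}]
By Lemma~\ref{lem:block}, we may replace $s_{c_1}(n)\Phi(n)$ in \eqref{eq:goal} by $s_{c_1}(n)A_T\Phi(n)$ at the cost of a null sequence. By Lemma~\ref{lem:large} with $z=s_{c_0}^{-1}s_{c_1}$, we may replace this in turn by $s_{c_0}(n)A_T\Phi(n)$, with mean error $O(\delta_T)$. The blocks $c_0$ and $c_1$ have now merged, and $\cP_2,\dots,\cP_r$ are unchanged.

Apply the induction hypothesis on $m$ for each $\xi\in[0,T]$. The new correlation is, up to a null sequence,
\[
\E_{\tau'}\int P_1\big(A_T\Psi_{c_1}\cdot\Psi_{c_0}\big)\prod_{c\ne c_0,c_1}P_1\Psi_c.
\]
Replacing $A_T$ by $P_1$ costs another $\delta_T$ in mean and produces the right-hand side of \eqref{eq:goal}. Now let $T\to\infty$.
\end{proof}

\section{Multiple recurrence and convergence}

We can now prove our main result. By Lemma~\ref{lem:type}, applied to the Lie algebra generated by $Z_1,\dots,Z_d$, it implies Theorem~\ref{thm:intro}.

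\begin{theorem}\label{thm:main}
Let $G$ be a group of unipotent type with core $N$. Let a subgroup $N\le\Gamma\le G$ act on a probability space $(X,\mu)$ by measure-preserving transformations, continuously on $N$. Let $g_1,\dots,g_k$ be polynomial curves with $g_j(\Z)\subset\Gamma$.
\begin{enumerate}
\item The mean $\E_n\prod_jg_j(n)f_j$ exists in $L^2(X)$ for all $f_j\in L^\infty(X)$.
\item If all $g_j(0)=1$ and $\mu(A)>0$, then $\E_n\mu\big(\bigcap_jAg_j(n)^{-1}\big)>0$.
\end{enumerate}
\end{theorem}

Replacing $g_j$ and $f_j$ by $g_jg_j(0)^{-1}$ and $g_j(0)f_j$, we may assume $g_j(0)=1$ in both parts. We write $g_j=s_ju_j$ and let $\cP$ be as in Theorem~\ref{thm:mixing}.

\subsection{Recurrence}

\begin{proposition}\label{prop:lower}
Let $M=|\cP_1|\cdots|\cP_r|$. For every measurable set $A$ there is a null sequence $\varepsilon$ such that
\[
\mu\Big(\bigcap_jAg_j(n)^{-1}\Big)\ge\mu\Big(\bigcap_jAu_j(n)^{-1}\Big)^M-\varepsilon(n).
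\]
\end{proposition}
\begin{proof}
Let $F=\prod_ju_j(n)1_A$. This is an indicator function bounded by each $u_j(n)1_A$. Hence the right-hand side of \eqref{eq:mixing} with $f_j=1_A$ is at least
\[
\E_\tau\int\prod_{(c_1,\dots,c_r)\in\cP_1\times\dots\times\cP_r}\exp\Big(\sum_i\tau_{i,c_i}E_i\Big)F.
\]
Let $F'$ be the analogous product over $(c_2,\dots,c_r)$. By \eqref{eq:P} and Jensen's inequality, the last expression equals
\[
\E_{\tau'}\int(P_1F')^{|\cP_1|}\ge\Big(\E_{\tau'}\int F'\Big)^{|\cP_1|}.
\]
After $r$ such steps we reach $(\int F)^M$.
\end{proof}

Each $u_j$ is a polynomial sequence in the nilpotent group $\Gamma\cap U$ with $u_j(0)=1$. By Taylor expansion \cite[Appendix B]{GTZ12}, it is a finite product
\[
u_j(n)=\prod_{l\ge1}a_{j,l}^{\binom nl},\qquad a_{j,l}\in\Gamma\cap U.
\]
Let $\mu(A)>0$ and $\beta(n)=\mu(\bigcap_jAu_j(n)^{-1})$. For such products, Leibman's theorem \cite{Lei98} states that $\liminf_{L}\frac1L\sum_{n=1}^L\beta(n)>0$. Thus part (2) of Theorem~\ref{thm:main} follows from Proposition~\ref{prop:lower} and part (1), which we prove in the next subsection.

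\begin{corollary}\label{cor:central}
In the setting of Theorem~\ref{thm:main}(2), let $p$ be an idempotent ultrafilter on $\N$ all of whose members have positive upper Banach density. Then
\[
p\text{-}\lim_n\mu\Big(\bigcap_jAg_j(n)^{-1}\Big)>0.
\]
In particular, every central set contains a return time.
\end{corollary}
\begin{proof}
Null sequences tend to zero along $p$, so it suffices to show that $\beta$ does not. If it did, then the Galvin--Glazer construction would give an IP-system $(n_\alpha)$ with $\beta(n_\alpha)\to0$ as $\min\alpha\to\infty$. But by the main theorem of \cite{ZK14}, $\beta(n_\alpha)$ has a positive limit along some sub-IP-ring. Every central set belongs to a minimal idempotent, and minimal idempotents have the required property.
\end{proof}

\subsection{Norm convergence}

We compare the sequence $\Pi_n=\prod_jg_j(n)f_j$ with a nilpotent one that has the same autocorrelations. Say that two families $(s_j)$ and $(\rho_j)$ of polynomial curves in $S$ \emph{match} if $(s_j^i)^{-1}s_l^i=(\rho_j^i)^{-1}\rho_l^i$ whenever one of the two sides is constant. Matching families define the same partitions, and $\rho_j^i(0)s_j^i(0)^{-1}$ depends only on the block of $j$ in $\cP_i$. Theorem~\ref{thm:mixing} and blockwise invariance give
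\begin{equation}\label{eq:match}
\int\prod_js_j(n)u_j(n)f_j\approx\int\prod_j\rho_j(n)u_j(n)f_j.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Take $E_i\in\fa_i$. To each of the distinct curves $s$ among $s_1^i,\dots,s_k^i$ we assign a curve $\rho$ in $S_i$ as follows.
\begin{itemize}
\item If $s\equiv1$, let $\rho\equiv1$.
\item If $s(t)=\exp(tY)$ with $Y\ne0$, let $\rho(t)=\kappa\exp(tY)$, where $\kappa\in S_i$ and $\Ad(\kappa)Y\in\fa_i$. Since $Y$ is conjugate to its positive multiples, we can make the elements $\Ad(\kappa)Y$ distinct for distinct $s$.
\item Otherwise let $\rho(t)=\exp(t^eE_i)$, with distinct exponents $e\ge2$ for distinct $s$.
\end{itemize}
This defines curves $\rho_j$ in $S$ such that $\rho_j\rho_j(0)^{-1}$ takes values in $\exp(\fa_1+\dots+\fa_r)$. Put $\Pi_n^*=\prod_j\rho_j(n)u_j(n)f_j$. Conjugate $u_j$ by $\rho_j(0)$ and absorb $\rho_j(0)$ into $f_j$. Theorem~\ref{thm:walsh} then shows that $\phi=\E_n\Pi^*_n$ exists in $L^2$.

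The families $(1,s_1,\dots,s_k)$ and $(1,\rho_1,\dots,\rho_k)$ match, so \eqref{eq:match} gives
\[
\langle\Pi_n,\phi\rangle\approx\langle\Pi_n^*,\phi\rangle.
\]
By Lemma~\ref{lem:shift}, for all but finitely many $h\in\Z$ the curve $s_j^i(t)^{-1}s_l^i(t+h)$ is constant exactly when $s_j^i(t)=s_l^i(t)=\exp(tY)$ for some $Y$. Its value is then $\exp(hY)$. Applying the same lemma to the curves $\rho_j^i(0)^{-1}\rho_j^i$ after conjugation by $\rho_j^i(0)$, we find that $\rho_j^i(t)^{-1}\rho_l^i(t+h)$ is constant in the same cases and has the same value. So the family of all $s_j(t)$ and $s_j(t+h)$ matches that of all $\rho_j(t)$ and $\rho_j(t+h)$. Therefore
\[
\langle\Pi_{n+h},\Pi_n\rangle\approx\langle\Pi^*_{n+h},\Pi^*_n\rangle
\]
for all but finitely many $h$. Expanding the square, we obtain along any sequence of intervals $I$ with $|I|\to\infty$
\begin{align*}
\limsup\big\|\E_{n\in I}\Pi_n-\phi\big\|_2^2
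&\le\uE_n\Big\|\frac1H\sum_{h=1}^H\Pi_{n+h}-\phi\Big\|_2^2\\
&=\uE_n\Big\|\frac1H\sum_{h=1}^H\Pi^*_{n+h}-\phi\Big\|_2^2+O(1/H).
\end{align*}
The right-hand side tends to zero as $H\to\infty$, because the averages of $\Pi^*$ converge uniformly in the position of the interval.
\end{proof}

For perfect groups the correlations can often be identified.

\begin{corollary}
Suppose that $G=N$ acts ergodically and that $(s_j^i)^{-1}s_l^i$ is non-constant for all $i$ and all $j\ne l$. Then $\int\prod_jg_j(n)f_j\approx\prod_j\int f_j$.
\end{corollary}
\begin{proof}
All blocks are singletons, so $\Lambda_\cP((F_j)_j)=\int\prod_jP_1\cdots P_rF_j$. By Lemma~\ref{lem:mautner}, every $S$-invariant function is $N$-invariant, hence constant.
\end{proof}

\subsection{Equidistribution of joinings}

In continuous time there are no congruence obstructions, and the limit has the invariance suggested by Ratner's theorems.

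\begin{theorem}\label{thm:joining}
Let a group $G$ of unipotent type act continuously on $(X,\mu)$, and let $g_0\equiv1,g_1,\dots,g_k$ be polynomial curves with $g_j(0)=1$. Then $\E_{t\in\R}\prod_jg_j(t)f_j$ exists in $L^2(X)$ for all $f_j\in L^\infty(X)$. The coupling
\[
\lambda(f_0\otimes\dots\otimes f_k)=\E_{t\in\R}\int\prod_jg_j(t)f_j
\]
is invariant under the diagonal action of $G$ and under $(g_0(t),\dots,g_k(t))$ for every $t$.
\end{theorem}
\begin{proof}
Apply Theorems~\ref{thm:main} and~\ref{thm:mixing} to the curves $g_j(\cdot+\theta)$ and integrate over $\theta\in[0,1]$. This gives the convergence. The constants $s_j(\theta)$ can be removed by blockwise invariance, so it also gives
\[
\lambda(f_0\otimes\dots\otimes f_k)=\E_t\Lambda_\cP\big((u_j(t)f_j)_j\big).
\]
Let $L=\exp(\sum_i\R E_i)\ltimes U$. Starting from the diagonal joining, average over the variables $\tau_{i,c}$ one at a time. Each step is covered by Theorem~\ref{thm:austin}, after dividing by the zeroth curve. Hence $\Lambda_\cP$ is a coupling invariant under the diagonal copy of $L$. It is also invariant under each $(\sigma_j(\tau))_j$.

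These elements generate a connected nilpotent Lie group $\tilde L\le L^{k+1}$. Let $\tilde L$ act on the $j$-th copy of $X$ through the $j$-th coordinate, so that $\Lambda_\cP$ is a joining of $\tilde L$-actions. Apply Theorem~\ref{thm:austin} to this joining, with $\phi_j(t)$ the diagonal image of $u_j(t)$. It shows that $\lambda$ is invariant under $\tilde L$ and under each $(u_j(t))_j$.

The nilpotent elements $E_i$ were arbitrary, so $\lambda$ is blockwise invariant. In particular it is invariant under the diagonal copy of $S$ and under each $(s_j(t))_j$. The theorem follows.
\end{proof}

\end{document}
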